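\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}
\begin{center}
{\bf\LARGE Optimal teleportation with non-interacting electrons in a two-dimensional electron gas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Known schemes that teleport an electron qubit with certainty need interactions, pairing or a charge meter. The scheme of Olofsson et al., which uses only single-electron sources, beam splitters and detectors, succeeds in $25\%$ of the runs. We show that these linear elements suffice for nearly perfect teleportation, and we find their exact limit. Let Alice and Bob share any Slater determinant, and let $p_k$ be the probability that $k$ of its electrons are on Alice's side. The optimal average fidelity, with auxiliary electrons, feed-forward and two-way communication allowed, is $\frac23+\frac13\sum_k\sqrt{p_{k-1}p_{k+1}}$. Among $N$-electron determinants the best consists of $N$ electrons split at balanced beam splitters, and it gives $1-2/(3N)+O(N^{-2})$. Exact heralded teleportation has optimal failure probability of order $N^{-1/2}$. A fixed interferometer attains both rates, and it also teleports a two-electron double-dot qubit.
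\end{abstract}

{\bf PACS No.}: 03.67.Hk, 03.67.Bg, 73.23.-b, 05.30.Fk.

\section{Introduction}
Quantum teleportation, introduced by Bennett et al.\ \cite{Bennett}, moves an unknown state from a sender, Alice, to a receiver, Bob, at the price of shared entanglement and a classical message. Suppose that Alice holds $\ket{\xi}=\alpha\ket{\uparrow}+\beta\ket{\downarrow}$ on a site $P$, and that her site $Q$ forms a Bell pair with Bob's site $R$. For a suitable labelling of the Bell states $\ket{\Phi_i}$,
\begin{equation}
\ket{\xi}_P\ket{\Phi_0}_{QR}=\frac12\sum_{i=0}^{3}\ket{\Phi_i}_{PQ}\,U_i\ket{\xi}_R ,
\end{equation}
where the $U_i$ are the identity and the Pauli matrices. A Bell measurement by Alice and a rotation by Bob therefore complete the task. The measurement is the difficult step. Linear elements without auxiliary particles identify a Bell state in at most half of the runs \cite{Bell}.

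In semiconductors this difficulty is usually met with interactions. Wang and Kais \cite{WK} and de Visser and Blaauboer \cite{dVB} proposed teleportation in quantum dots. Adepoju et al.\ \cite{Adepoju} gave a protocol for a GaAs two-dimensional electron gas (2DEG) with a four-mode entangled state and two complete Bell measurements, for which they assume nonlinear interactions. The experiments on dot spins \cite{Exp} use exchange coupling or spin blockade. Teleportation also becomes deterministic if one has a meter that reads charge without reading spin \cite{Charge}, or operations that conserve only the parity of the electron number \cite{Debarba}.

Much less has been achieved when the electrons are free and their number is conserved. Beenakker and Kindermann \cite{BK} found a probabilistic scheme based on electron--hole annihilation. Olofsson et al.\ \cite{Olofsson} teleport on demand with two electrons split at beam splitters, and they succeed with probability $1/4$; see also \cite{Debarba}. This is the best efficiency that we know of in this setting. Recent work on free fermions treats post-selected entanglement swapping \cite{Fang} and distillation \cite{Tang}. For photons, Knill, Laflamme and Milburn (KLM) \cite{KLM} approach unit probability with a Fourier multiport, and Refs.\ \cite{Franson,Grudka} treat other weights for their ancilla. That ancilla, however, is a many-photon entangled state which must itself be built with entangling gates.

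We consider a 2DEG in which the electrons evolve under the one-body Hamiltonian
\begin{equation}
H=\sum_{i,k}h_{ik}\,d_i^\dagger d_k ,
\end{equation}
where each index labels a mode, that is, an orbital together with a spin. This covers beam splitters, phase shifters and spin rotations. In a \emph{free protocol} each party may add empty or filled modes, apply such an evolution to its own modes, and measure the occupation of one of its modes. Messages may go both ways, and every step may depend on the earlier results. The numbers of modes and steps are finite but arbitrary. The shared resource is a Slater determinant, which is what this Hamiltonian produces from filled and empty modes. We denote by $F$ the fidelity averaged over $\ket\xi$; an output with the wrong number of electrons scores zero. We denote by $P_s$ the probability of a flagged run in which the output equals the input, whatever the input is.

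In this work we determine the best free protocol for every such resource. Let $p_k$ be the probability that $k$ electrons of the resource are on Alice's side, and let $\sigma^2$ be the variance of this distribution. We prove that
\begin{equation}
F_{\rm opt}=\frac23+\frac B3,\qquad B=\sum_k\sqrt{p_{k-1}\,p_{k+1}},
\label{main}
\end{equation}
and that $1-F_{\rm opt}=1/(6\sigma^2)+O(\sigma^{-3})$. The maximum over all determinants of $N\ge2$ electrons is
\begin{equation}
F_N=\frac23+\frac{1}{3\cdot2^{N}}\sum_{k=1}^{N-1}\sqrt{\binom N{k-1}\binom N{k+1}}=1-\frac{2}{3N}+O(N^{-2}).
\label{FN}
\end{equation}
For exact teleportation we prove
\begin{equation}
\frac{2}{6+3\sqrt{6\sigma^2+3}}\le1-P_{s,\rm opt}\le\sqrt{1-B^2},
\label{herald}
\end{equation}
and both ends are of order $1/\sigma$ for large $\sigma$. Charge fluctuations are known to measure the entanglement of free electrons \cite{KL} and to be a resource under a superselection rule \cite{SVC}. That rule alone does not limit the present task, because the qubit has a definite charge and a spin singlet would teleport it perfectly. The limits above come from the absence of interactions.

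\section{Demonstration of quantum teleportation with free electrons}
Let the qubit be one electron in the two modes $c_\uparrow,c_\downarrow$ of site $P$. These modes may equally be two spatial rails. The resource $\ket\chi$ lives on Alice's modes $Q$ and Bob's modes $R$. We use the same letter for a mode, its wave function and its annihilation operator.

We need two standard properties of Slater determinants \cite{BR,TD}. First, divide the modes into two groups, and diagonalize, within the occupied subspace, the projector onto the first group. This gives the normal form
\begin{equation}
\ket\chi=\prod_{i=1}^N\left(\sqrt{\theta_i}\,a_i^\dagger+\sqrt{1-\theta_i}\,b_i^\dagger\right)\ket0 ,
\label{normal}
\end{equation}
with orthonormal modes $a_i$ in the first group and $b_i$ in the second. Hence, in any eigenbasis of its one-body density matrix, the reduced state of a group is a product of independently occupied modes. For the resource,
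\begin{equation}
\sum_kp_kz^k=\prod_i(1-\theta_i+\theta_iz),\qquad \mu=\sum_kkp_k=\sum_i\theta_i,\qquad\sigma^2=\sum_i\theta_i(1-\theta_i).
\label{fcs}
\end{equation}

Second, let $\Pi$ project onto the occupied subspace, and measure a mode $v$ that is occupied with probability $p$. If $p$ is $0$ or $1$, nothing changes. Otherwise
\begin{equation}
y=\frac{(\Pi-p)v}{\sqrt{p(1-p)}}
\label{y}
\end{equation}
is a unit vector orthogonal to $v$. The orbital $\Pi v/\sqrt p=\sqrt p\,v+\sqrt{1-p}\,y$ is occupied, and the occupied orbitals orthogonal to it are orthogonal to both $v$ and $y$. The result $n=1$ replaces this orbital by $v$, and the result $n=0$ replaces it by $y$. The state thus remains a Slater determinant. If $v$ is an eigenvector of a one-body observable $O$, the mean of $O$ changes by
\begin{equation}
\Delta\langle O\rangle=(n-p)\left(\langle v|O|v\rangle-\langle y|O|y\rangle\right).
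\label{jump}
\end{equation}

\step{The state obtained by Bob}
Take any free protocol. All auxiliary modes can be included from the start, since they only translate the distribution $p_k$. Random choices can be made by measuring split auxiliary electrons. We let Bob keep two filled and two empty modes in reserve. We also let Alice finish by measuring all her modes and announcing the results, which can only help. Let $j$ be the full record and $K_j$ the corresponding product of unitaries and projectors. In the upper bounds, Bob may follow $K_j$ by \emph{any} quantum operation.

To find the action of $K_j$, introduce two reference modes $r_1,r_2$ that nobody touches, and run the protocol on the Slater determinant
\begin{equation}
\ket{\Psi}=\tfrac12(c_1^\dagger+r_1^\dagger)(c_2^\dagger+r_2^\dagger)\ket\chi ,
\label{probe}
\end{equation}
where $c_1,c_2$ is a spin basis on $P$. Applying the same rotation to the $c_i$ and the $r_i$ changes this state only by a phase. At the end the state is a Slater determinant in which all of Alice's modes have definite occupations. Apply (\ref{normal}) with the reference as the first group. For a basis $c_i,r_i$ that depends on $j$, we get
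\begin{equation}
K_j\ket\Psi=\sqrt{q_j}\prod_{i=1,2}\left(\sqrt{t_i}\,u_i^\dagger+\sqrt{1-t_i}\,r_i^\dagger\right)\ket{\Omega_j}.
\label{final}
\end{equation}
Here $q_j$ is the probability of the record, $u_1,u_2$ are orthonormal modes of Bob, and $\ket{\Omega_j}$ is a determinant in the other modes. The reserve supplies $u_i$ if $t_i$ is $0$ or $1$. Since $K_j$ commutes with the $r_i^\dagger$, we can compare their coefficients in (\ref{probe}) and (\ref{final}):
\begin{subequations}\label{action}
\begin{align}
K_j\ket\chi&=2\sqrt{q_j(1-t_1)(1-t_2)}\,\ket{\Omega_j},\\
K_j\,c_1^\dagger c_2^\dagger\ket\chi&=2\sqrt{q_jt_1t_2}\;u_1^\dagger u_2^\dagger\ket{\Omega_j},\\
K_j(\alpha c_1^\dagger+\beta c_2^\dagger)\ket\chi&=\left(\alpha\sqrt{\lambda_1}\,u_1^\dagger+\beta\sqrt{\lambda_2}\,u_2^\dagger\right)\ket{\Omega_j},
\end{align}
\end{subequations}
with $\lambda_1=4q_jt_1(1-t_2)$ and $\lambda_2=4q_jt_2(1-t_1)$. Thus Bob's qubit is always one electron in two known orbitals. Let $P_0(j)$ and $P_2(j)$ be the probabilities of the record if site $P$ were empty or doubly occupied. Equations (\ref{action}) and conservation of probability give
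\begin{equation}
\lambda_1\lambda_2=P_0(j)P_2(j),\qquad\lambda_1-\lambda_2=4q_j(t_1-t_2),\qquad\sum_j(\lambda_1+\lambda_2)=2 .
\label{key}
\end{equation}
The first identity is the central one. It ties the quality of spin teleportation to how well the record distinguishes two \emph{charge} states of $P$.

A Kraus operator $M$ on a qubit contributes $(|\tr M|^2+\tr M^\dagger M)/6$ to $F$. For the record $j$ we have $M=D_lV$, where $V={\rm diag}(\sqrt{\lambda_1},\sqrt{\lambda_2})$ and Bob's last operation satisfies $\sum_lD_l^\dagger D_l\le1$. The triangle inequality gives $\sum_l|\tr D_lV|^2\le(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2$, so
\begin{equation}
F\le\frac23+\frac13\sum_j\sqrt{\lambda_1\lambda_2}=\frac23+\frac13\sum_j\sqrt{P_0(j)P_2(j)} .
\label{Fj}
\end{equation}
Equality holds if Bob transfers $u_1,u_2$ to the spin states $c_1,c_2$ of his output site, which is a one-body unitary. In an exact run $D_lV$ is a multiple $z_l$ of the identity, and $\sum_l|z_l|^2\le V^\dagger V$. Therefore
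\begin{equation}
P_s\le\sum_j\min(\lambda_1,\lambda_2)=1-2\sum_jq_j|t_1-t_2| .
\label{Pj}
\end{equation}
Bob attains this by attenuating the stronger of $u_1,u_2$ at a beam splitter and accepting the run if the reflected port is empty, as in \cite{Grudka}.

\step{The upper limit}
The record reveals the total number $m$ of electrons on Alice's side, and every operation commutes with this number. The records with a given $m$ therefore have total probability $p_m$ if $P$ is empty and $p_{m-2}$ if it is doubly occupied. The Cauchy--Schwarz inequality for each $m$ gives
\begin{equation}
\sum_j\sqrt{P_0(j)P_2(j)}\le\sum_m\sqrt{p_mp_{m-2}}=B .
\label{CS}
\end{equation}
Hence $F\le(2+B)/3$ and $P_s\le B$ for every free protocol.

For two electrons with $\theta_i=1/2$ we have $B=1/4$, so the efficiency of \cite{Olofsson} is optimal for the resource used there. This resource contains, with weight $1/2$, a maximally entangled pair with one electron on each side. For a one-electron input, that pair alone produces the records in which Alice counts two electrons besides her auxiliaries, and it produces no others. Using the pair itself as the resource doubles $\lambda_1,\lambda_2$ on these records. It follows that even with a perfect spin singlet, every free protocol has
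\begin{equation}
F\le5/6,\qquad P_s\le1/2 .
\label{singlet}
\end{equation}
Unlike auxiliary single photons \cite{EvL}, local auxiliary electrons do not lift this bound.

\step{A measurement that attains the limit}
To reach equality in (\ref{CS}), Alice must learn nothing about the charge of $P$ beyond $m$. She cannot measure $m$ directly, because she has only single-mode detectors. We use the following theorem of Idel and Wolf \cite[Theorem 2]{IW}, which rests on the non-displaceability of the Clifford torus \cite{Torus}: every unitary matrix maps some vector with entries of modulus one to another such vector. Equivalently, for any two orthonormal bases of $\mathbb C^L$ there is a unit vector $v$ with $|\langle f|v\rangle|^2=1/L$ for every $f$ in both bases. Such a $v$ is called unbiased.

Let two states of $L$ modes be given, each the reduction of a Slater determinant. We claim that the modes can be measured one after another, adaptively, so that in each of the two states all strings of results with the same number of electrons are equally likely.

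The proof is by induction on $L$, and $L=1$ is trivial. Choose an eigenbasis of the one-body density matrix of each state, and measure first a mode $v$ that is unbiased to both. Let $\rho$ be either state, $\{f_i\}$ its eigenbasis and $\Lambda_m$ the projector onto $m$ electrons. The operator $\rho\Lambda_m$ is diagonal in the occupations of the $f_i$, so
\begin{equation}
\tr(\rho\Lambda_m\,v^\dagger v)=\sum_i|\langle f_i|v\rangle|^2\tr(\rho\Lambda_m\,f_i^\dagger f_i)=\frac mL\,\tr(\rho\Lambda_m).
\end{equation}
Given $m$, the first detector thus fires with probability $m/L$. After either result, the two conditional states of the other $L-1$ modes are again reductions of Slater determinants. If the result is impossible for one state, we replace its conditional state by any determinant. By induction, a string with $m$ electrons has conditional probability
\[
\frac mL\binom{L-1}{m-1}^{-1}\qquad\text{or}\qquad\frac{L-m}L\binom{L-1}{m}^{-1},
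\]
according to its first entry. Both equal $\binom Lm^{-1}$, which proves the claim.

Alice applies this measurement to her $L$ modes on $P$ and $Q$. The two states are those she would hold if $P$ were empty or doubly occupied, so her settings do not depend on $\ket\xi$. Then $P_0(j)=p_m/\binom Lm$ and $P_2(j)=p_{m-2}/\binom Lm$, and (\ref{CS}) is an equality. This proves (\ref{main}). The optimal protocol uses one message, no auxiliary electrons on Alice's side, and one unitary by Bob. A shared random spin rotation, undone by Bob, turns it into a depolarizing channel, so $F_{\rm opt}$ is also the optimal worst-case fidelity.

When all $\theta_i=1/2$, the unbiased modes can be written down. Initially both one-body density matrices $\Gamma$ differ from $\frac12$ only on the two-dimensional space $W$ spanned by the modes of $P$. Let $\Pi'$ project onto Alice's modes that remain after $v$ is measured. By (\ref{y}), the new matrix is $\Pi'\Gamma\Pi'$ plus a term of rank one along $\Pi'\Gamma v=\Pi'(\Gamma-\frac12)v\in\Pi'W$. So at every step with $L\geq2$ modes left, both matrices differ from $\frac12$ only on a common two-dimensional space, which we again call $W$. Their eigenbases in $W$ are two axes of a Bloch sphere. Let $e\in W$ be a unit vector whose Bloch vector is perpendicular to both axes, and let $e'$ be any unit vector orthogonal to $W$. Then
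\begin{equation}
v=\sqrt{2/L}\;e+\sqrt{1-2/L}\;e'
\end{equation}
is unbiased to an eigenbasis of each matrix, because the basis of $W^\perp$ can be chosen freely.

\step{The best resource with $N$ electrons}
Put $\pi_k=2^{-N}\binom Nk$, $h_k=\sqrt{\pi_{k-1}\pi_{k+1}}$ and $B_N=\sum_kh_k$. We show that $B\le B_N$ for all $\theta_1,\dots,\theta_N$. Suppose that there are numbers $T_k$ such that, for every integer $k$,
\begin{equation}
0\le T_k\le h_k,\qquad h_k+\tfrac12(T_{k-1}-2T_k+T_{k+1})=B_N\pi_k .
\label{T}
\end{equation}
The polynomial (\ref{fcs}) has only real roots. By Newton's inequalities \cite{HLP}, the ratios $g_k=p_k/\pi_k$ obey $g_{k-1}g_{k+1}\le g_k^2$ for $0<k<N$. So $\sqrt{g_{k-1}g_{k+1}}$ is at most $g_k$, and it is also at most $(g_{k-1}+g_{k+1})/2$. Therefore
\begin{equation}
B=\sum_{k=1}^{N-1}h_k\sqrt{g_{k-1}g_{k+1}}\le\sum_{k=1}^{N-1}\left[(h_k-T_k)g_k+T_k\frac{g_{k-1}+g_{k+1}}2\right]=B_N\sum_{k=0}^N\pi_kg_k=B_N .
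\end{equation}

We construct the $T_k$ by a standard single-crossing argument. Let $d_0,\dots,d_N$ have sum zero, with $d_k=d_{N-k}$, and let $d_k/\pi_k$ be non-increasing for $k\le N/2$. Define $T[d]_k=\sum_l|k-l|d_l$. This sequence is symmetric, vanishes for $k\le0$ and $k\ge N$, and has second difference $2d_k$. For $k<N/2$ its increment is
\[
T[d]_{k+1}-T[d]_k=2\sum_{l\le k}d_l=-\sum_{k<l<N-k}d_l .
\]
Either all terms of the first sum are non-negative, or all terms of the second are non-positive. The increment is thus non-negative, and $T[d]\ge0$.

We apply this to $d_k=B_N\pi_k-h_k$ and to $d'_k=\frac12(h_{k-1}+h_{k+1})-B_N\pi_k$. Both are symmetric with sum zero. Writing $k'=N-k$ and $G(k)=\sqrt{(k-1)k(k+1)(k+2)}$, we have
\begin{equation}
\frac{h_k}{\pi_k}=\sqrt{1-\frac{N+1}{(k+1)(k'+1)}},\qquad
\frac{h_{k-1}+h_{k+1}}{\pi_k}=\frac{G(k)+G(k')}{\sqrt{(k+1)(k'+1)(k+2)(k'+2)}} .
\end{equation}
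The first ratio increases towards $k=N/2$, and so does the denominator of the second. Also $G(k)^2=(k^2+k-1)^2-1$, so $0<k^2+k-1-G(k)\le1$ for $k\ge1$. The second difference of $G$ is then non-negative for $k\ge2$, and it is positive at $k=1$ because $G(0)=G(1)=0$. Hence $G(k)+G(k')$ does not increase towards $k=N/2$. It follows that $T[d]\ge0$ and $T[d']\ge0$. Finally $T[d]+T[d']=h$, since both sides vanish for $k\le0$ and have the same second differences. So $T=T[d]$ satisfies (\ref{T}). The value $B_N$ is attained at $\theta_i=1/2$, which proves the exact formula in (\ref{FN}).

\step{Large charge fluctuations}
From $\sum_k(k-\mu)(p_{k-1}-p_{k+1})=2$ and the Cauchy--Schwarz inequality we get $4\le2(1-B)\cdot4(\sigma^2+1)$, that is,
\begin{equation}
1-B\ge\frac1{2(\sigma^2+1)} .
\label{lower}
\end{equation}
For the converse we bound the ratios of neighbouring probabilities, in the spirit of \cite{Pitman}. Drop the electrons with $\theta_i\in\{0,1\}$, and let $N$ count the others. Let $p^{(i)}$ be the distribution with the $i$-th electron removed, so that $p_k=\theta_ip^{(i)}_{k-1}+(1-\theta_i)p^{(i)}_k$. Writing the deviation of the charge from $\mu$ as a sum over the electrons gives
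\begin{equation}
(k+1-\mu)\,p_{k+1}=\sum_i\theta_i(1-\theta_i)\left(p^{(i)}_k-p^{(i)}_{k+1}\right).
\end{equation}
Suppose that $0\le k<N$ and $x=p_{k+1}/p_k\le1$. Each $p^{(i)}$ is log-concave by Newton's inequalities, so $p^{(i)}_{k+1}/p^{(i)}_k\le x$. Then $p_{k+1}\le p^{(i)}_k$, and each bracket is at least $(1-x)p_{k+1}$. Thus $1-x\le(k+1-\mu)/\sigma^2$. This also holds for $k=N$, because $N-\mu\ge\sigma^2$. Exchanging Alice and Bob gives $1-p_k/p_{k+1}\le(\mu-k)/\sigma^2$ when $p_k\le p_{k+1}$.

Let $p_l$ be the larger of two neighbouring probabilities. We have shown that the smaller is at least $(1-\epsilon_l)p_l$, where $\epsilon_l=(|l-\mu|+1)/\sigma^2$. An index $l$ can be the larger member of two pairs only if both inequalities apply to it, and then $|l-\mu|\le1$. Using $1-\sqrt{1-\epsilon}\le(\epsilon+\epsilon^2)/2$ for $0\le\epsilon\le1$, we obtain
\begin{equation}
\sum_k\left(\sqrt{p_k}-\sqrt{p_{k+1}}\right)^2\le\frac14\sum_lp_l(\epsilon_l+\epsilon_l^2)^2+O(\sigma^{-4})=\frac1{4\sigma^2}+O(\sigma^{-3}),
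\end{equation}
since the fourth central moment of $p$ is at most $3\sigma^4+\sigma^2$. By the triangle inequality, $2(1-B)$ is at most four times the left side. Together with (\ref{lower}), this gives
\begin{equation}
1-B=\frac1{2\sigma^2}+O(\sigma^{-3}),
\label{asym}
\end{equation}
uniformly over all Slater determinants.

\step{Exact teleportation}
Combine the optimal measurement with Bob's attenuation. By (\ref{key}) and the Cauchy--Schwarz inequality,
\[
1-P_s=\frac12\sum_j|\lambda_1-\lambda_2|\le\frac12\sqrt{(2-2B)(2+2B)}=\sqrt{1-B^2}.
\]
This is the right side of (\ref{herald}), and it equals $1/\sigma+O(\sigma^{-2})$.

For the left side, run an arbitrary free protocol on the state (\ref{probe}), and number its measurements $l=1,\dots,l_f$, adding trivial ones where needed. Let $N_A$ be Alice's total charge and $N_r$ the charge of the reference. After step $l$, let $X_l=\langle N_A\rangle$ and $Z_l=\langle N_r\rangle$, and let $\vec s_l$ be the mean of the Pauli vector of the reference. These observables commute with all operations, so $X_l$, $Z_l$, $\vec s_l$ and $\langle N_AN_r\rangle_l$ are martingales. Equation (\ref{jump}) gives
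\begin{equation}
|\Delta X_l|\le1,\qquad|\Delta Z_l|=|\Delta\vec s_l| ,
\label{equal}
\end{equation}
because both sides of the equality are $|n-p|$ times the squared norm of the reference part of $y$. Initially $\vec s_0=0$, ${\rm Var}\,N_A=\sigma^2+\frac12$ and ${\rm Cov}(N_A,N_r)=-\frac12$. At the end the covariance vanishes and $|\vec s_{l_f}|=|t_1-t_2|$. Writing $\delta=\E|\vec s_{l_f}|$, we have $1-P_s\ge2\delta$ by (\ref{Pj}). At every step, Wick's theorem gives
\[
-{\rm Cov}(N_A,N_r)=\sum_{a,r}|\Pi_{ar}|^2\le\sum_r(\Pi_{rr}-\Pi_{rr}^2)\le\tfrac12 ,
\]
where $a$ runs over Alice's modes and $r$ over the two reference modes.

We now use a stopping argument of Burkholder \cite{Burkholder}. Fix $\eta>0$ and let $\nu$ be the first step with $|\vec s_\nu|>\eta$. If there is none, let $\nu=l_f+1$ be one more trivial step. Since $|\vec s_l|$ is a submartingale, $\E|\vec s_\nu|\le\delta$ and $\Pr(\nu\le l_f)\le\delta/\eta$. The identity
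\[
\sum_{l<\nu}|\Delta\vec s_l|^2=2\vec s_{\nu-1}\cdot\vec s_\nu-|\vec s_{\nu-1}|^2-2\sum_{l\le\nu}\vec s_{l-1}\cdot\Delta\vec s_l
\]
shows that $\E\sum_{l<\nu}|\Delta\vec s_l|^2\le2\eta\delta$. Also $\E\sum_l(\Delta X_l)^2=\sigma^2+\frac12$ and $|\Delta\vec s_\nu|\le2|\vec s_\nu|$. The law of total covariance at step $\nu$, together with (\ref{equal}), now gives
\begin{equation}
\frac12=-\E\sum_{l\le\nu}\Delta X_l\Delta Z_l-\E\,{\rm Cov}_\nu(N_A,N_r)\le\sqrt{2\eta\delta\left(\sigma^2+\tfrac12\right)}+2\delta+\frac\delta{2\eta}.
\end{equation}
In particular $\delta>0$. The choice $\eta=3\delta$ yields $\frac13\le\delta\,(2+\sqrt{6\sigma^2+3})$, which completes the proof of (\ref{herald}).

\step{A protocol with a fixed interferometer}
Adaptive measurements are not needed for the leading behaviour. We use the multiport of KLM \cite{KLM}, but feed it with independent split electrons. For each input mode $c$, the parties share $n$ electrons in the state $\prod_{i=1}^n2^{-1/2}(a_i^\dagger+b_i^\dagger)\ket0$. Alice sends $c,a_1,\dots,a_n$ through an $(n+1)$-port Fourier interferometer and detects all the outputs.

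Suppose that $k$ detectors fire, and put $t=k/(n+1)$. The modes that fired define a Slater determinant in which $c$ has occupation $t$, since every output has squared overlap $1/(n+1)$ with $c$. For $0<t<1$, Eq.\ (\ref{normal}) shows that its orbitals can be taken as $g=\sqrt t\,c+\sqrt{1-t}\,a'_1$ and $a'_2,\dots,a'_k$, where $\{a'_i\}$ is a rotated basis of the $a_i$. The resource keeps its form if the $b_i$ are rotated in the same way. The pairs $(a'_i,b'_i)$ with $i\ge2$ are uncorrelated with the rest, and each contributes only a factor $1/2$ to the probability. For the first pair, projecting $c$ and $a'_1$ onto one electron in $g$ gives
\[
\frac{a_1'^\dagger+b_1'^\dagger}{\sqrt2}\ \to\ \sqrt{\frac{1-t}2}\;g^\dagger,\qquad
c^\dagger\,\frac{a_1'^\dagger+b_1'^\dagger}{\sqrt2}\ \to\ \sqrt{\frac t2}\;g^\dagger b_1'^\dagger .
\]
Bob takes $b'_1$ as his output and absorbs in it the fixed sign from reordering the operators. The mode $c$ has then been transferred by
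\begin{equation}
2^{-n/2}\left(\sqrt{1-t}\,|0\rangle\langle0|+\sqrt t\,|1\rangle\langle1|\right).
\label{kraus}
\end{equation}
If $k=0$ or $k=n+1$, Bob supplies an empty or a filled mode, and (\ref{kraus}) still holds.

Sum over the $2^{n+1}$ patterns, and let $\langle\cdot\rangle$ denote the uniform average over them. Occupations are transferred exactly, and coherences are multiplied by
\begin{equation}
\kappa_n=\left\langle\sqrt{1-(2t-1)^2}\right\rangle=2^{-n}\sum_{k=1}^{n}\sqrt{\binom n{k-1}\binom nk}=1-\frac1{2n}+O(n^{-2}),
\end{equation}
because $\langle(2t-1)^2\rangle=1/(n+1)$ and $\langle(2t-1)^4\rangle\le3/(n+1)^2$. Thus any state of a fixed number of modes can be teleported with fidelity tending to one. For a qubit whose two basis states differ in the occupations of $d$ modes,
\begin{equation}
F=\frac{2+\kappa_n^d}3 .
\label{static}
\end{equation}
The double-dot qubit $\alpha\ket{\downarrow\uparrow}+\beta\ket{\uparrow\downarrow}$ of \cite{Adepoju} has $d=4$. A single spin has $d=2$ and $N=2n$, so that $F=1-2/(3N)+O(N^{-2})$. This matches (\ref{lower}) with $\sigma^2=N/4$ and proves the expansion in (\ref{FN}); for odd $N$ one electron is left unused. With Bob's attenuation, (\ref{Pj}) gives for the spin
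\begin{equation}
P_s=1-2\langle|t_\uparrow-t_\downarrow|\rangle=1-4^{-n}\binom{2n+1}n,\qquad1-P_s\sim\sqrt{\frac8{\pi N}} .
\label{staticP}
\end{equation}
Here we used that $k_\uparrow-k_\downarrow+n+1$ is binomial with $2n+2$ fair trials, whose mean absolute deviation is $(n+1)4^{-n-1}\binom{2n+2}{n+1}$. The case $n=1$ is the scheme of \cite{Olofsson}. Table \ref{tab1} lists the results for $n=2$, and Table \ref{tab2} compares the protocols.

\begin{table}[ht]
\centering\footnotesize
\caption{\footnotesize The fixed interferometer with four shared electrons: Alice's counts, the unnormalized state obtained by Bob after his unitary, and the operation that makes it exact. The counts $(0,0)$ and $(3,3)$ never occur.}
\label{tab1}
\medskip
\begin{tabular}{cccc}\hline\hline
Alice's result $(k_\uparrow,k_\downarrow)$&State obtained by Bob&Bob's operation&Share of $P_s$\\\hline
$(1,1)$, $(2,2)$&$\alpha\ket\uparrow+\beta\ket\downarrow$&none&$1/4$\\
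$(2,1)$&$2\alpha\ket\uparrow+\beta\ket\downarrow$&transmit $\uparrow$ with probability $1/4$&$1/16$\\
$(1,2)$&$\alpha\ket\uparrow+2\beta\ket\downarrow$&transmit $\downarrow$ with probability $1/4$&$1/16$\\
$k_\uparrow=3$ or $k_\downarrow=0$&$\alpha\ket\uparrow$&failure&$0$\\
$k_\uparrow=0$ or $k_\downarrow=3$&$\beta\ket\downarrow$&failure&$0$\\\hline\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\caption{\footnotesize Teleportation of a spin with $N$ shared electrons, from Eqs.\ (\ref{FN}), (\ref{static}) and (\ref{staticP}).}
\label{tab2}
\medskip
\begin{tabular}{lcccc}\hline\hline
$N$&2&4&6&8\\\hline
Optimal fidelity $F_N$&0.750&0.852&0.899&0.924\\
$F$, fixed interferometer&0.750&0.833&0.884&0.915\\
$P_s$, fixed interferometer&$1/4$&$3/8$&$29/64$&$65/128$\\\hline\hline
\end{tabular}
\end{table}

Thermal noise in the resource does not accumulate in this protocol. Let each pair $(a_i,b_i)$ be in the thermal state in which its bonding and antibonding orbitals are independently occupied with probabilities $(1+\gamma)/2$ and $(1-\gamma)/2$. For two dots with tunnel coupling $J$ at half filling, $\gamma=\tanh(J/2k_BT)$. The state of the $n$ pairs is still invariant under the common rotation, and each $a'_i$ is still occupied with probability $1/2$. So only the first rotated pair affects the output, and that pair is ideal with probability $(1+\gamma)^2/4$. The fidelity is therefore at least $[(1+\gamma)/2]^{2d}$ times (\ref{static}), for every $n$.

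\section{Conclusion}
We have found the optimal fidelity for teleporting an electron spin with free electrons. It depends on the shared Slater determinant only through the counting statistics of the charge, by Eq.\ (\ref{main}), and it tends to one exactly when the charge variance diverges. Balanced beam splitters give the best resource for every $N$. Four split electrons already exceed the fidelity $5/6$ that free operations allow with a perfect singlet, and eight exceed the corresponding success probability $1/2$.

These results improve on the protocol of Ref.\ \cite{Adepoju} in what they require. The channel state used there, $\frac12(\ket{0001}+\ket{0100}+\ket{1011}+\ket{1110})$, superposes one and three electrons in the occupation basis in which it is written, and the complete Bell measurements are assumed to be available. The present protocols conserve charge at every step and use no interaction in the preparation, the measurement or the correction. The price is a larger number of electrons, and Eqs.\ (\ref{FN}) and (\ref{herald}) show that it cannot be avoided. Likewise, the $25\%$ of Ref.\ \cite{Olofsson} is the limit for its two shared electrons, and not for free electrons in general.

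Some questions remain. We have found the order of the heralded failure probability but not its constant, which for large $N$ lies between $0.54/\sqrt N$ and $1.60/\sqrt N$. For the two-electron qubit we have given a protocol but no proof of optimality. For unequal $\theta_i$, the optimal measurement relies on a non-constructive existence theorem. Finally, we have assumed ideal detectors and negligible Coulomb interaction during the protocol.

\end{document}
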